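\documentclass[pra,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ground State and Pairwise Entanglement of the Anisotropic Ferromagnetic Heisenberg Chain throughout the Kink Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-1/2 ferromagnetic XXZ chain with $L$ sites, anisotropy $\Delta=(q+q^{-1})/2$, $q>1$, and antiparallel boundary fields of any strength above the critical value. We first order the lowest levels of neighboring magnetization sectors exactly. This locates every transition inside the kink phase, for every $L$ and for unequal fields. We then construct an explicit wave function within $O(q^{-3L/2})$ of the ground state, uniformly in the fields. It shows that the concurrence of any two spins equals its value in the critical kink state times an elementary factor, up to an exponentially small relative error. All pairs in a long chain are therefore entangled, and the concurrence becomes independent of the fields except in two boundary layers. Finally, we prove that the central concurrence approaches its limit as $Lq^{-L}$, and we compute all terms through order $q^{-L}$.
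\end{abstract}

\keywords{Entanglement, Quantum spin systems, Domain walls}
\maketitle

\section{Introduction}

Spin chains are a standard testing ground for the theory of entanglement, both as models of interacting qubits and because their entanglement responds to quantum phase transitions~\cite{amico,nielsen,review}. A simple example is the anisotropic ferromagnet with opposite fields $h$ at its ends. At a critical field $h_c$ this chain has a quantum group symmetry~\cite{PS}, and each magnetization sector contains an exactly known ground state with a domain wall, or kink~\cite{ASW,GW}. Alcaraz, Saguia and Sarandy~\cite{ASS} computed the concurrence of the kink state with zero magnetization. From numerical data for up to 24 sites, they inferred that the same expression describes long chains for $h>h_c$, at least when $h$ is not very large.

The critical kink states are well understood. The gap above them is known~\cite{KN}, and so is their response to a local pinning field~\cite{CNS}. Together with the antikinks and the polarized states, they exhaust the pure ground states of the infinite chain~\cite{complete}. Dijkgraaf, Orlando and Reffert~\cite{DOR} computed longitudinal correlations of the infinite kink, and Motegi and Sakai~\cite{MS} obtained all its reduced density matrices. These formulas concern the critical field or the infinite chain, so they do not describe the dependence on $h$. For general fields the model has a Bethe ansatz~\cite{ABBBQ} with boundary string solutions~\cite{strings}, from which boundary phase diagrams have been derived in the antiferromagnetic regime~\cite{AF}. We know of no corresponding determination of the entanglement in the finite ferromagnetic chain above $h_c$.

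Our purpose is to provide one, with controlled errors and with no restriction on the strength of the fields. We find the ground state magnetization exactly for every chain length, Eq.~(\ref{order}). The main result is Eq.~(\ref{main}), which gives the field dependence of the concurrence for all pairs of spins at once. It proves the field independence proposed in Ref.~\cite{ASS} away from the ends, and shows how it is modified near them. For the central pair we also obtain the finite-size correction in closed form, Eq.~(\ref{central}).

Section II introduces the model and the known facts that we use. The ground state sector is identified in Section III, and the wave function is constructed in Section IV. Section V treats the concurrence of arbitrary spins and Section VI the finite-size corrections. Section VII contains our conclusions.

\section{Anisotropic Heisenberg chain with two boundary fields}

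We consider the Hamiltonian
\begin{equation}
H=-\sum_{j=1}^{L-1}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right)-h_1S^z_1+h_2S^z_L+\text{const},
\end{equation}
with $\Delta=(q+q^{-1})/2$, $q>1$, and $h_1,h_2\ge h_c=(q-q^{-1})/4$. The model of Ref.~\cite{ASS} is $h_1=h_2$. We set
\begin{equation}
t=q^{-2},\qquad \tau_i=\frac{h_i-h_c}{h_i+h_c}\in[0,1).
\end{equation}
With $n_j=\frac12-S^z_j$, the constant can be chosen so that
\begin{equation}
H=\sum_{j=1}^{L-1}H_j+(h_1-h_c)\,n_1+(h_2-h_c)(1-n_L),\qquad
H_j=\frac12\begin{pmatrix}q^{-1}&-1\\-1&q\end{pmatrix}.
\label{ham}
\end{equation}
The matrix acts on the states $\uparrow\downarrow$ and $\downarrow\uparrow$ of the sites $j,j+1$, and $H_j$ annihilates parallel spins.

The sector of magnetization $m$ has $M=L/2+m$ up spins and $N=L/2-m$ down spins. By the Perron--Frobenius theorem, its lowest level $E_m$ is simple, and the normalized eigenvector $\Phi_m$ has strictly positive amplitudes.

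As in Ref.~\cite{DOR}, we label configurations by Young diagrams. The row length $\lambda_i$ is the number of up spins to the right of the $i$th down spin from the left. That spin sits at site $M+i-\lambda_i$. The column length $\lambda'_j$ is the number of down spins to the left of the $j$th up spin from the right. The diagram fits in an $N\times M$ rectangle, and adding a box turns a neighboring pair $\uparrow\downarrow$ into $\downarrow\uparrow$. The number of boxes $|\lambda|$ counts the pairs in which a down spin lies to the left of an up spin.

At $h_1=h_2=h_c$ the lowest state of the sector is the normalized kink state
\begin{equation}
\Psi(\lambda)\propto q^{-|\lambda|},
\end{equation}
of energy zero~\cite{ASW,GW}. All other levels of the sector are then at least $\Delta-\cos(\pi/L)$ (Ref.~\cite{KN}, Proposition 2, in our units). The field terms in Eq.~(\ref{ham}) are nonnegative. By the min-max principle, the second level of each sector is therefore at least $\Delta-1$ for all $h_1,h_2\ge h_c$.

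Let $Z=\prod_{k\ge1}(1-t^k)^{-1}$ be the sum of $t^{|\lambda|}$ over all diagrams, so that $t^{|\lambda|}/Z\le\Psi(\lambda)^2\le t^{|\lambda|}$. Deleting the first row, the first two rows, the first row and column, or an $i\times j$ rectangle gives
\begin{equation}
\sum_{\lambda_1=k}t^{|\lambda|}\le Zt^k,\quad
\sum_{\lambda_1=k,\,\lambda_2=l}t^{|\lambda|}\le Zt^{k+l},\quad
\sum_{\lambda_1=k,\,\lambda'_1=l}t^{|\lambda|}\le Zt^{k+l-1},\quad
\sum_{\lambda\ni(i,j)}t^{|\lambda|}\le Z^2t^{ij}.
\label{tails}
\end{equation}
The same bounds hold with rows and columns exchanged.

For a state with fixed magnetization and nonnegative amplitudes, the concurrence of the spins at sites $A<B$ is~\cite{Wootters}
\begin{equation}
C_{AB}=2\max\left(0,\;z-\sqrt{p_{\uparrow\uparrow}p_{\downarrow\downarrow}}\right),\qquad z=\langle S^+_AS^-_B\rangle .
\label{conc}
\end{equation}
Here $p_{\uparrow\uparrow}$ and $p_{\downarrow\downarrow}$ are the probabilities of the two parallel orientations. Their square roots are norms of projections of the state. Hence two such unit vectors at distance $\delta$ have concurrences differing by at most $8\delta$.

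\section{Magnetization of the ground state}

We begin by finding the sector that contains the ground state. Consider the lowering operators
\begin{equation}
F^\pm=\sum_{j=1}^LF_j^\pm,\qquad F_j^\pm=q^{\pm(\sum_{i<j}S^z_i-\sum_{i>j}S^z_i)}S^-_j .
\end{equation}
The quantum group generator $F^+$ commutes with every $H_j$~\cite{PS}, as one checks on two sites. It thus commutes with $H$ at $h_1=h_2=h_c$. By reflection, $F^-$ commutes with $H$ at $h_1=h_2=-h_c$. For general fields it follows that
\begin{equation}
[H,F^\pm]=(h_1\mp h_c)F^\pm_1-(h_2\mp h_c)F^\pm_L .
\end{equation}
Related algebraic structures, and degeneracies at special boundary parameters, are discussed in Ref.~\cite{algebra}. Here we combine the two commutators with positivity.

Let $m>-L/2$ and $\mu=m-\frac12$. On the sector $m$ we have $F_1^\pm=q^{\mp\mu}S_1^-$ and $F_L^\pm=q^{\pm\mu}S_L^-$. Taking matrix elements gives
\begin{equation}
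(E_{m-1}-E_m)\,\langle\Phi_{m-1}|F^\pm|\Phi_m\rangle=(h_1\mp h_c)\,q^{\mp\mu}u_1-(h_2\mp h_c)\,q^{\pm\mu}u_L ,
\label{two}
\end{equation}
where $u_j=\langle\Phi_{m-1}|S_j^-|\Phi_m\rangle$. All matrix elements in this equation are strictly positive.

If $E_{m-1}=E_m$, both right-hand sides vanish, and eliminating $u_1/u_L$ yields $\tau_1=q^{4\mu}\tau_2$. This line divides the square $0\le\tau_1,\tau_2<1$ into two convex regions. In each region the continuous function $E_{m-1}-E_m$ has no zero, so its sign is constant. Equation~(\ref{two}) with the upper signs shows that it is positive for $\tau_2=0<\tau_1$ and negative for $\tau_1=0<\tau_2$. By continuity it vanishes on the line. We have proved that, for every $L$,
\begin{equation}
\boxed{\;\operatorname{sgn}(E_{m-1}-E_m)=\operatorname{sgn}\left(\tau_1-q^{4m-2}\tau_2\right).\;}
\label{order}
\end{equation}

For $h_1,h_2>h_c$, the ground state magnetization is therefore the element of $\{-L/2,\dots,L/2\}$ nearest to
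\begin{equation}
\frac{\ln(\tau_1/\tau_2)}{4\ln q}.
\end{equation}
The ground state is unique unless two elements are equally near, in which case it is doubly degenerate. Each crossing moves the wall by one site, and the location of a given crossing does not depend on $L$. For equal fields above $h_c$ we obtain $m=0$ for every even $L$, as observed numerically in Ref.~\cite{ASS}, and $m=\pm\frac12$ for every odd $L$.

\section{Ground state wave function above the critical field}

We now approximate $\Phi_m$ accurately enough to resolve even the smallest concurrence in the chain. From here on $m$ is fixed and $L$ is large. The constants implied by $O(\cdot)$ may depend on $q$ and $m$, but \emph{not on $L$, on the fields, or on the sites $A,B$}.

For $1\le j\le M$ and $1\le i\le N$, define
\begin{equation}
a_j=\frac{1-\tau_1t^{M-j}}{1-\tau_1t^{M-j+1}},\qquad
b_i=\frac{1-\tau_2t^{N-i}}{1-\tau_2t^{N-i+1}},\qquad
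\Xi(\lambda)=\prod_{(i,j)\in\lambda}q^{-1}a_jb_i .
\end{equation}
When one of the $\tau_i$ vanishes, $\Xi$ has the form of a boundary string of the half-infinite chain~\cite{strings}. We shall show that the factors belonging to the two ends can be multiplied at very small cost.

Note that $0\le1-a_j\le t^{M-j}$ and $0\le1-b_i\le t^{N-i}$. Also $0<\Xi(\lambda)\le q^{-|\lambda|}$ and $\|\Xi\|\ge\Xi(\emptyset)=1$. In terms of
\begin{equation}
\alpha_j=\frac{4h_c\tau_1t^{M-j}}{1-\tau_1t^{M-j}},\qquad
\beta_i=\frac{4h_c\tau_2t^{N-i}}{1-\tau_2t^{N-i}},
\end{equation}
we have $a_j=1-q\alpha_{j-1}$, $a_j^{-1}=1+\alpha_j/q$ and $\alpha_M=2(h_1-h_c)$. The analogous relations hold for $b_i$ and $\beta_i$. Put $\epsilon_{ij}=(1-a_j)(1-b_i)\le t^{L-i-j}$. By Eq.~(\ref{ham}), a box $(i,j)$ contributes to $2(H\Xi)(\lambda)/\Xi(\lambda)$ the amount
\begin{align}
q^{-1}(1-a_jb_i)&=\alpha_{j-1}+\beta_{i-1}-q^{-1}\epsilon_{ij}&&\text{if it can be added to }\lambda,\\
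q\left(1-\frac1{a_jb_i}\right)&=-\alpha_j-\beta_i-\frac{q\,\epsilon_{ij}}{a_jb_i}&&\text{if it can be removed from }\lambda .
\end{align}
The fields contribute $\alpha_M\delta_{\lambda_1,M}+\beta_N\delta_{\lambda_1',N}$.

The terms in $\alpha$ and $\beta$ telescope. Let the removable boxes be $(i_p,j_p)$, $1\le p\le s$, with $i_1<\dots<i_s$, and set $i_0=j_{s+1}=0$. The addable boxes are $(i_p+1,j_{p+1}+1)$, $0\le p\le s$. If all of them lie in the rectangle, the sum is $\alpha_0+\beta_0$. If $\lambda_1=M$, the term $\alpha_M+\beta_0$ with $p=0$ is missing, and the field restores $\alpha_M$. If $\lambda_1'=N$, the term $\alpha_0+\beta_N$ is missing, and the field restores $\beta_N$. With $\bar E=(\alpha_0+\beta_0)/2=O(q^{-L})$, we obtain the exact identity
\begin{equation}
2[(\bar E-H)\Xi](\lambda)=\left(\beta_0\delta_{\lambda_1,M}+\alpha_0\delta_{\lambda'_1,N}\right)\Xi(\lambda)
+q^{-1}\!\!\sum_{\rm addable}\!\epsilon_{ij}\,\Xi(\lambda)+\!\!\sum_{\rm removable}\!\!\epsilon_{ij}\,\Xi\big(\lambda\setminus(i,j)\big).
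\end{equation}

By Eq.~(\ref{tails}), the first term has norm $O(q^{-L}q^{-L/2})$. In the two sums, a fixed box $(i,j)$ contributes a vector of norm
\begin{equation}
O\left(t^{L-i-j}q^{-ij}\right)=O\left(q^{-2L-(i-2)(j-2)}\right).
\end{equation}
The boxes with $i,j\ge2$ give $O(Lq^{-2L})$ in total. Those with $i=1$ or $j=1$ give geometric sums of order $q^{-2L+M}$ and $q^{-2L+N}$. Hence $\|(H-\bar E)\Xi\|=O(q^{-3L/2})$.

All levels of the sector other than $E_m$ are at least $\Delta-1$. The component of $\Xi$ orthogonal to $\Phi_m$ is thus $O(q^{-3L/2})$, and so is $E_m-\bar E$. The overlap of the two vectors is positive.

To express this in terms of spins, let $U_j$ be the number of up spins to the left of site $j$, and $D_j$ the number of down spins to its right. Multiplying the $a_j$ along rows and the $b_i$ along columns shows that $\Xi\propto W\Psi$, where
\begin{equation}
W=\prod_{j=1}^L(1-y_j),\qquad y_j=\tau_1\,n_j\,t^{U_j}+\tau_2\,(1-n_j)\,t^{D_j}.
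\end{equation}
We conclude that
\begin{equation}
\boxed{\;\left\|\Phi_m-\frac{W\Psi}{\|W\Psi\|}\right\|=O(q^{-3L/2}),\qquad
E_m=2h_c\,q^{-L}\left(\tau_1q^{-2m}+\tau_2q^{2m}\right)+O(q^{-3L/2}).\;}
\label{state}
\end{equation}
Together with Eq.~(\ref{order}), this also gives the spectral gap. For equal fields $h>h_c$ and large even $L$ it is
\begin{equation}
E_1-E_0=32h_c^3\,\frac{h-h_c}{h+h_c}\,q^{-L}+O(q^{-3L/2}).
\end{equation}

\section{Concurrence between arbitrary spins}

In this section we compare the concurrence $C_{AB}$ of $\Phi_m$ with the concurrence $C^0_{AB}$ of the critical state $\Psi$. A superscript $0$ always refers to $\Psi$, and we write $\varepsilon=Lq^{-L/2}$.

In the distribution $\Psi^2$, a down spin at site $j$ carries the weight $t^{-j}$. Let $e_k$ be the $k$th elementary symmetric polynomial in these weights for $j\ne A,B$. Then
\begin{equation}
C^0_{AB}=2z^0(1-\kappa),\qquad
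\kappa=\frac{\sqrt{p^0_{\uparrow\uparrow}p^0_{\downarrow\downarrow}}}{z^0}=\frac{\sqrt{e_Ne_{N-2}}}{e_{N-1}} .
\label{crit}
\end{equation}
For $m=0$ this is the expression of Ref.~\cite{ASS}.

Fix the spins at $A$ and $B$. The other $L-2$ spins, read in order, define a diagram $\nu$ with $M'\ge M-2$ up spins and $N'\ge N-2$ down spins. Each box of $\nu$ moves a down spin at least one site to the left. The conditional probability of $\nu$ is therefore at most $t^{|\nu|}$, and Eq.~(\ref{tails}) applies to it. We need three properties of $\Psi$.

(i) \emph{We have $1-\kappa^2\ge Z^{-2}$.} By the Jacobi--Trudi identity, $e_{N-1}^2-e_Ne_{N-2}$ is a Schur polynomial. Its coefficients are nonnegative, and it contains the square of the largest monomial of $e_{N-1}$. On the other hand, $e_{N-1}$ is at most $Z$ times that monomial.

(ii) \emph{We have $z^0\ge Z^{-1}q^{-L-2|m|}$.} Keep only the term $\nu=\emptyset$ in $z^0$. It is a product $\Psi(\lambda)\Psi(\tilde\lambda)$ for two configurations related by exchanging the spins at $A$ and $B$. The pair itself contributes $1$ to $|\lambda|+|\tilde\lambda|$. Each of the two sites contributes the number of other spins between it and the wall, which is at most $\max(M,N)-1$.

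(iii) \emph{The quantities $v_1=\tau_1t^{B-1}$ and $v_2=\tau_2t^{L-A}$ satisfy $(q\kappa-1)v_i=O(q^{-L/2})$.} For $B\ge L/4$, $v_1$ itself is of this order. For $B<L/4$, a down spin of $\nu$ to the left of $B$ requires $\nu_1\ge M'-B$, which has probability $O(q^{-L/2})$. With this relative error we may restrict $e_N$, $e_{N-1}$ and $e_{N-2}$ to the sites $B+1,\dots,L$. These weights form a geometric progression, so the $q$-binomial theorem gives
\begin{equation}
q^2\kappa^2=\frac{(1-t^{N-1})(1-t^{M-B+1})}{(1-t^{N})(1-t^{M-B+2})}\left[1+O(q^{-L/2})\right]=1+O(q^{-L/2}).
\end{equation}
The claim for $v_2$ follows by reflecting the chain and flipping all spins.

We next show that $W$ is almost constant once the spins at $A$ and $B$ are fixed. Let $\eta=t^{M'-\nu_1}+t^{N'-\nu_1'}$. Then $y_j\le\eta$ for all $j\ne A,B$.

For a down spin at $A$ or $B$, replace $U_j$ by the value it would have if all spins of $\nu$ to its left were up. Either nothing changes, or both the old and the new value are at least $M'-\nu_1$. Thus $y_j$ changes by at most $\eta$. We treat up spins at $A$ or $B$ symmetrically. It follows that $W$ is within $L\eta$ of the constant
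\begin{equation}
W_{\downarrow\uparrow}=w_1w_2,\quad W_{\uparrow\downarrow}=(1-v_1)(1-v_2),\quad
W_{\downarrow\downarrow}=w_1(1-q^2v_1),\quad W_{\uparrow\uparrow}=w_2(1-q^2v_2),
\end{equation}
according to the spins at $A$ and $B$, where $w_1=1-\tau_1t^{A-1}$ and $w_2=1-\tau_2t^{L-B}$.

By Eq.~(\ref{tails}), the conditional mean of $\eta^2$ is $O(q^{-L})$. The root mean square deviation of $W$ from its constant is therefore $O(\varepsilon)$. The same argument without conditioning gives $\|(W-1)\Psi\|=O(\varepsilon)$.

The distribution of $\nu$ is the same for $\uparrow\downarrow$ and for $\downarrow\uparrow$, and $0\le W\le1$. The normalized state $W\Psi/\|W\Psi\|$ thus has $z=z^0[W_{\uparrow\downarrow}W_{\downarrow\uparrow}+O(\varepsilon)]$. By the triangle inequality it has $\sqrt{p_{\uparrow\uparrow}}=\sqrt{p^0_{\uparrow\uparrow}}\,[W_{\uparrow\uparrow}+O(\varepsilon)]$, and likewise for $\downarrow\downarrow$. Since $v_1v_2\le t^L$,
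\begin{align}
\frac{z-\sqrt{p_{\uparrow\uparrow}p_{\downarrow\downarrow}}}{z^0}
&=w_1w_2\left[(1-v_1)(1-v_2)-\kappa(1-q^2v_1)(1-q^2v_2)\right]+O(\varepsilon)\nonumber\\
&=w_1w_2\left[(1-\kappa)(1+qv_1+qv_2)+(q+1)(q\kappa-1)(v_1+v_2)\right]+O(\varepsilon).
\end{align}
The last term in the bracket is $O(\varepsilon)$ by (iii). Passing to $\Phi_m$ changes the concurrence by $O(q^{-3L/2})$, which is $z^0O(\varepsilon)$ by (ii). Finally, (i) allows us to divide by $1-\kappa$. We arrive at
\begin{equation}
\boxed{\;\frac{C_{AB}}{C^0_{AB}}=\left(1-\tau_1q^{2-2A}\right)\left(1-\tau_2q^{2B-2L}\right)\left(1+\tau_1q^{3-2B}+\tau_2q^{1+2A-2L}\right)+O(Lq^{-L/2}),\;}
\label{main}
\end{equation}
uniformly over all pairs $1\le A<B\le L$ and all fields $h_1,h_2\ge h_c$.

When both spins are far from the ends, the ratio tends to one. This proves the field independence proposed in Ref.~\cite{ASS}, even for fields that grow arbitrarily fast with $L$. Since the error is relative, the result remains informative for distant spins, whose concurrence is exponentially small.

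Near the ends the ratio keeps its field dependence as $L\to\infty$. For example, the concurrence between the first spin and a spin in the bulk is reduced by the factor $2h_c/(h_1+h_c)$. The main term in Eq.~(\ref{main}) is never less than $(1-\tau_1)(1-\tau_2)$, and $C^0_{AB}>0$ by (i). Hence, for any fixed fields, \emph{every} pair of spins in $\Phi_m$ is entangled once $L$ is large enough. For the two end spins, $z^0\sim q^{1-L}$ and $\kappa\to q^{-1}$, so that
\begin{equation}
C_{1L}\sim\frac{8h_c^2\,(q-1)}{(h_1+h_c)(h_2+h_c)}\,q^{-L}.
\end{equation}

\section{Finite-size corrections for the central pair}

We now compute the field dependence that survives near the wall in a finite chain. We take the setting of Ref.~\cite{ASS}, with $L=2M$, $\tau_1=\tau_2=\tau$ and ground state $\Phi_0$. Positions are measured by $x=j-M$.

Let $\mathbb E$ be the average with weights $\Psi^2$, and let $\omega$ be the average over all diagrams with weights $t^{|\lambda|}/Z$. Thus $\omega$ describes the infinite kink, and $\mathbb E$ is $\omega$ conditioned on $\lambda_1,\lambda_1'\le M$. Let $\omega_+$ describe the infinite kink moved one site to the right. The symbol $\simeq$ will mean equality up to $O(L^4q^{-2L})$.

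Let $X$ be a fixed observable on the window $-r<x\le r$. Implied constants may now depend on $X$. By the symmetries of $\Phi_0$, we may assume that $X$ is real, conserves the magnetization, and is invariant under reflection combined with spin flip. The function $f=(X\Psi)/\Psi$ depends only on the spins in the window, and not on $L$. Put $g=f-\omega(f)$. Summing over spin configurations $\sigma,\sigma'$, we have
\begin{equation}
\langle W\Psi|X-\omega(f)|W\Psi\rangle=\mathbb E[W^2g]-\frac12\sum_{\sigma,\sigma'}\Psi(\sigma)X_{\sigma\sigma'}\Psi(\sigma')\left[W(\sigma)-W(\sigma')\right]^2 .
\label{transform}
\end{equation}

The operator $X$ leaves $y_j$ unchanged outside the window. The last term is therefore bounded by a constant times the sum of $\mathbb E\,y_j^2$ over the window. If the $i$th down spin is at $x$ and $\lambda_i=k\ge1$, then $\lambda$ contains the box $(k+x,k)$. In the window this has probability at most $Z^2t^{k(k-r)}$, while $y_j\le t^{M-k}$. Up spins behave symmetrically. Summing over $k$, the last term of Eq.~(\ref{transform}) is $O(q^{-2L})$.

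In the first term we expand $W^2=1-\sum_j(2y_j-y_j^2)+O(\sum_{j<l}y_jy_l)$. Each $y_jy_l$ is bounded by one of $t^{L-\lambda_1-\lambda_2}$, $t^{L-\lambda_1-\lambda_1'}$ and $t^{L-\lambda_1'-\lambda_2'}$. By Eq.~(\ref{tails}) these have mean $O(L^2q^{-2L})$. Up and down spins contribute equally, so
\begin{equation}
\mathbb E[W^2g]\simeq\mathbb Eg-4\tau G_1+2\tau^2G_2,\qquad G_p=\sum_j\mathbb E\left[n_jt^{pU_j}g\right].
\label{expand}
\end{equation}

Consider first $\mathbb Eg$. Deleting the first row shows that the diagrams with $\lambda_1=k>M$ contribute $t^k[\omega_+(g)+O(t^k)]$ to $\omega(g)=0$. The same holds for columns, and the event that both $\lambda_1$ and $\lambda_1'$ exceed $M$ has probability $O(q^{-2L})$. Hence
\begin{equation}
\mathbb Eg\simeq-\frac{2t}{1-t}\,q^{-L}\omega_+(g).
\end{equation}

To evaluate $G_p$, start from a chain with $M$ up spins and $M-1$ down spins. Its kink average $\mathbb E'$ is $\omega$ conditioned on an event of probability $1-O(q^{-L})$. Let $\iota_j$ insert a down spin at site $j$, pushing the spins at sites $\ge j$ one step to the right. This raises $|\lambda|$ by $M-U_j$, and therefore
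\begin{equation}
\mathbb E\left[n_jt^{pU_j}g\right]=q^{-L}\left[1+O(q^{-L})\right]\mathbb E'\left[t^{(p-1)U_j}\,g\circ\iota_j\right].
\label{insert}
\end{equation}
The average $\omega(g\circ\iota_j)$ equals $\omega_+(g)$ for the $M-r$ sites to the left of the window, and it vanishes for sites to the right. For $p=2$ we also use $|t^{U_j}-t^{j-1}|\le t^{M-\lambda_1}$, whose mean is $O(Lq^{-L})$. This gives
\begin{equation}
G_1\simeq q^{-L}\left[(M-r)\,\omega_+(g)+I\right],\qquad G_2\simeq\frac{q^{-L}\omega_+(g)}{1-t},\qquad I=\sum_{j\in\text{window}}\omega(g\circ\iota_j).
\end{equation}
Equation~(\ref{insert}) with $g$ replaced by $1$ shows that $\|W\Psi\|^2=1+O(Lq^{-L})$. Combining these results with Eq.~(\ref{state}), we obtain
\begin{equation}
\langle\Phi_0|X|\Phi_0\rangle=\omega(f)-2q^{-L}\left\{\left[\tau(L-2r)+\frac{t-\tau^2}{1-t}\right]\omega_+(g)+2\tau I\right\}+O(q^{-3L/2}).
\label{local}
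\end{equation}
All coefficients are local averages in the infinite kink, which are known from Ref.~\cite{MS}.

For the central pair, symmetry gives $p_{\uparrow\uparrow}=p_{\downarrow\downarrow}$. The concurrence is then the positive part of $\langle X\rangle$, with $r=1$ and
\begin{equation}
X=S^+_MS^-_{M+1}+S^-_MS^+_{M+1}-\tfrac12-2S^z_MS^z_{M+1}.
\end{equation}
Here $f$ equals $q^{-1}$ on $\uparrow\downarrow$, $q$ on $\downarrow\uparrow$, and $-1$ on parallel spins. Property (i) and the bound $z^0\ge1/(qZ)$ for this pair imply $\omega(f)>0$, so $\langle X\rangle>0$ for large $L$.

Let $\rho_x$ be the probability of a down spin at $x$ under $\omega$. Flipping that spin moves the wall one site to the right and lowers $|\lambda|$ by $1-x$. Hence $\rho_x=t^{1-x}(1-\rho_{x-1})$, and iteration gives the known profile~\cite{DOR,MS}
\begin{equation}
\rho_x=\sum_{n\ge1}(-1)^{n-1}t^{n(n+1)/2-nx}.
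\end{equation}
In particular $\rho_1=1-\rho_0$ and $\rho_{-1}=1-q^2\rho_0$.

Put $d_x=\rho_{x+1}-\rho_x$. On the pair $(x,x+1)$ we have $p_{\downarrow\uparrow}=tp_{\uparrow\downarrow}$ and $d_x=(1-t)p_{\uparrow\downarrow}$. The mean of $f$ on that pair is thus $\frac{q+1}{q-1}d_x-1$. This equals $\omega(f)$ for $x=0$ and $\omega_+(f)$ for $x=-1$. The two insertions in the window give $f$ the means $q(1-\rho_0)-\rho_0$ and $q^{-1}(1-\rho_0)-\rho_0$. Equation~(\ref{local}) becomes
\begin{equation}
\boxed{\;C_{L/2,L/2+1}=C_\infty+q^{-L}\left\{K_1\left[\tau(L-2)+\frac{t-\tau^2}{1-t}\right]-K_2\tau\right\}+O(q^{-3L/2}),\;}
\label{central}
\end{equation}
with
\begin{equation}
C_\infty=\frac{q+1}{q-1}(1-2\rho_0)-1,\quad
K_1=2\,\frac{q+1}{q-1}\left[2-(3+q^2)\rho_0\right],\quad
K_2=8\left[\Delta-(\Delta+1)\rho_0-C_\infty\right].
\end{equation}

It remains to check that $K_1=2\frac{q+1}{q-1}(d_0-d_{-1})$ never vanishes. From the profile and its symmetry,
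\begin{equation}
d_x=\sum_{n\ge1}(-1)^{n-1}t^{n(n-1)/2+n|x|}(1-t^n).
\end{equation}
By the generating function for the crank of a partition~\cite{Garvan}, these are the Fourier coefficients of $P(\theta)=\prod_{n\ge1}(1-t^n)^2/|1-t^ne^{i\theta}|^2$. Hence
\begin{equation}
d_0-d_{-1}=\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)P(\theta)\,d\theta>0 .
\end{equation}
For every $\Delta>1$ and $h>h_c$, the central concurrence therefore approaches $C_\infty$ from above, as $K_1\tau Lq^{-L}$. A pure exponential, of the kind fitted in Ref.~\cite{ASS}, is the correct asymptotic form only for the critical kink state.

The formula has no adjustable parameter and can be compared with published data. For $\Delta=1.5$, four terms of the series for $\rho_0$ give $C_\infty=0.5974377763$, $K_1=2.651145$ and $K_2=4.364457$. Table~\ref{t1} shows that Eq.~(\ref{central}) reproduces all nine digits reported in Ref.~\cite{ASS} at $L=16$ and $L=20$.

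\begin{table}[hbt]
\centering
\begin{tabular}{|c|c||c|c|c|}
\hline
$L$ & & $h=0.6$ & $h=5.0$ & $h=20.0$\\ \hline\hline
12 & Eq.~(\ref{central}) & 0.597449660 & 0.597593682 & 0.597617363\\
   & Ref.~\cite{ASS}     & 0.597449660 & 0.597593622 & 0.597617282\\ \hline
16 & Eq.~(\ref{central}) & 0.597438106 & 0.597442834 & 0.597443658\\
   & Ref.~\cite{ASS}     & 0.597438106 & 0.597442834 & 0.597443658\\ \hline
20 & Eq.~(\ref{central}) & 0.597437785 & 0.597437921 & 0.597437945\\
   & Ref.~\cite{ASS}     & 0.597437785 & 0.597437921 & 0.597437945\\ \hline
\end{tabular}
\caption{Central concurrence at $\Delta=1.5$. Equation~(\ref{central}), evaluated by hand without its remainder, is compared with Table I of Ref.~\cite{ASS}.}
\label{t1}
\end{table}

\section{Conclusion}

We have extended the analytical description of the ferromagnetic domain wall from the critical field to the whole kink phase. The fields enter only through $\tau_i=(h_i-h_c)/(h_i+h_c)$. The ratio $\tau_1/\tau_2$ fixes the position of the wall exactly, at every chain length. Within a sector, the fields multiply the critical concurrence of each pair by an explicit factor, which differs appreciably from one only near the ends. For equal fields, their effect at the center is a correction of order $Lq^{-L}$ with an explicit amplitude.

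The level ordering is exact for all $L$ and all $\Delta>1$. The remaining results are asymptotic at fixed $\Delta>1$ and fixed magnetization, and their constants are not uniform as $\Delta\to1$. The crossover in which the width of the wall is comparable to the length of the chain is left open.

\end{document}
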